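\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\calB{{\cal B}}
\def\calH{{\cal H}}
\def\calL{{\cal L}}
\def\calM{{\cal M}}
\def\calR{{\cal R}}
\def\calS{{\cal S}}
\def\calU{{\cal U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\begin{center}
{\Large \bf A Sharp Lower Bound on the Action\\[2mm] of Singular Instantons}
\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By means of inverse mean curvature flow we show that a singularity of an
Einstein--scalar instanton which carries scalar flux $Q$ contributes at least
$|Q|/\sqrt{48\pi G}$ to the action, for every choice of mean-convex cut-off
surfaces. No symmetry, asymptotic form or extra dimension is assumed. We need
only that space closes off at the singularity and that the potential and its
derivative are integrable there. The known contribution of the Hawking--Turok
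singularity is a case of equality. Among inhomogeneous Kasner singularities
the bound is attained precisely by the isotropic ones, which are also the ones
that make the action stationary. For a massless field it follows that
Vilenkin's instanton has the least action at given charge.
\end{abstract}

\section{Introduction}

Hawking and Turok \cite{HaT} proposed to describe the creation of an open
universe by $O(4)$ symmetric instantons in which the curvature and the scalar
field diverge at one point (HT-singularity). The case for admitting such
solutions rests on their finite action. Vilenkin \cite{Vil} objected that the
same singularity occurs in asymptotically flat instantons, whose action can be
arbitrarily small. For either side of this debate one has to know what a
singularity costs.

Vilenkin took the cost to be the Gibbons--Hawking term \cite{Yor72,GiH} of a
small sphere around the singularity, and Turok \cite{Tur} reached the same
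value with constrained instantons. Garriga found one third of it, both with a
membrane \cite{Gar1} and by lifting the solution to Witten's bubble of nothing
\cite{Gar2,Wit}. Hashimoto \cite{Has} obtained the factor $1/3$ for any
potential which is not too steep, by treating the singularity as a
five-dimensional bolt, and showed that the total action then takes the same
form for regular and singular instantons. Brown, Cole, Cottrell and Shiu
\cite{BCCS} varied the action along the $O(4)$ symmetric family and noticed
that one of the two resulting terms drops out for the factor $1/3$. In recent
work on bubbles of nothing, Draper, Garcia Garcia and Lillard \cite{DGL} and
Blanco-Pillado, Espinosa, Huertas and Sousa \cite{BEHS} expressed the same
contribution through the scalar flux, and the latter authors included steep
potentials.

All these calculations assume $O(4)$ symmetry and use the explicit behaviour
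of the fields at the singularity. But once singularities are admitted, the
path integral also contains less symmetric ones, for which neither an
asymptotic form nor a regular lift is available in general. Saffin \cite{Saf}
studied Bianchi IX instantons numerically. In the family he examined the
isotropic solutions had the lowest action, and for many others the boundary
term diverged. To our knowledge it has not been decided whether some
singularity can be cheaper than that of Hawking and Turok.

In this paper we show that at given scalar flux $Q$ none is. For any
singularity at which space closes off and the potential and its derivative are
integrable, and for any mean-convex cut-off surfaces, the contribution $\calB$
to the action obeys
\begin{equation}
  \calB \;\ge\; \frac{|Q|}{\sqrt{48\pi G}} \, . \label{main}
\end{equation}
The value found in refs.\ \cite{Gar1,Gar2,Has} is the right-hand side.

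Our tool is the inverse mean curvature flow, in the regularised form of
Huisken and Ilmanen \cite{HuI}. The idea of estimating the integral of the
mean curvature along this flow comes from the proofs of Minkowski inequalities
by Guan and Li \cite{GuL}, Brendle, Hung and Wang \cite{BHW} and Wei
\cite{Wei}. The closest result is McCormick's inequality for static vacuum
metrics \cite{McC} (see also \cite{HaW}), which applies to our system after a
conformal transformation when there is no potential. It requires the surface
to be outer-minimising in the static metric. That hypothesis already contains
a pointwise version of Eq.(\ref{main}), so it cannot be used to decide our
question.

In the next section we explain the mechanism on Vilenkin's instanton. Then we
prove the bound for arbitrary singularities, determine which Kasner
singularities attain it, and draw the consequences for the total action.

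\section{The case of Vilenkin's instanton: A guiding example}

We put $8\pi G=1$ unless $G$ is shown, so that the constant
$\kappa=\sqrt{12\pi G}$ of ref.\ \cite{Has} is $\sqrt{3/2}$. The bulk action
and the field equations are
\begin{equation}
  \calS(\mbox{bulk})=\int\left(-\frac{\calR}{2}+\frac12(\partial\phi)^2
  +V(\phi)\right),
\end{equation}
\begin{equation}
  \Ric=d\phi\otimes d\phi+Vg\, ,\qquad \Delta\phi=V'(\phi)\, . \label{eom}
\end{equation}
Riemannian volume elements are understood. For a closed three-surface $\Sigma$
around a singularity, let $\nu$ be the unit normal pointing {\it away} from
the singularity, $h$ the induced metric, $|\Sigma|$ the volume,
$K=\nabla\nu$ the extrinsic curvature and $H=\tr K$. The Gibbons--Hawking term
and the scalar flux are
\begin{equation}
  \calH=\int_\Sigma H\, ,\qquad Q=\int_\Sigma\partial_\nu\phi\, .
\end{equation}

Vilenkin's instanton has $V=0$ and
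$ds^2=d\sigma^2+b^2(\sigma)\,d\Omega_3^2$. On the spheres of symmetry
$Q=2\pi^2b^3\phi'$ is constant and $\calH=6\pi^2b^2b'$. The constraint
$b'^2=1+b^2\phi'^2/6$ becomes
\begin{equation}
  \calH^2=\kappa^2Q^2+36\pi^4b^4 .
\end{equation}
So $\calH\ge\kappa|Q|$, and at the singularity $b=0$ one third of the
Gibbons--Hawking term is $|Q|/\sqrt6$. Restoring $G$ and writing
$|Q|=2\pi^2C$, we recover the value $\sqrt{\pi^3/12G}\,C$ of ref.\ \cite{Has}.

The constraint involves the intrinsic curvature of $\Sigma$, over which we
have no control without symmetry. However, the inequality also follows from
the Raychaudhuri equation $H'=-H^2/3-\phi'^2$. Let us label the spheres by
$w=3\log b$, so that they move outwards with speed $1/H$. Then
$d\calH/dw=\frac23\calH-Q^2/\calH$, or
\begin{equation}
  \frac{d}{dw}\left[e^{-4w/3}\left(\calH-\kappa|Q|\right)\right]
  =-\frac{2e^{-4w/3}}{3\calH}\left(\calH-\kappa|Q|\right)^2\le0\, .
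  \label{mono}
\end{equation}
The square bracket decreases to zero as $w\to\infty$, and hence is never
negative.

To carry this argument over we have to meet two difficulties. A general
surface does not stay smooth when it moves with speed $1/H$. Also, a potential
spoils the conservation of $Q$, and the instanton may be compact, so that
there is no infinity to flow to.

\section{The case of arbitrary singularities}

We describe a singularity by a neighbourhood $\calU$ of it, from which the
singular set is omitted. Thus $\calU$ is a connected non-compact four-manifold
with smooth compact boundary $\partial\calU$, on which $g$ and $\phi$ are
smooth and obey Eq.(\ref{eom}). A {\it cut-off surface} is a smooth closed
three-surface $\Sigma$ in the interior of $\calU$, of any topology, which
together with $\partial\calU$ bounds a compact connected region
$\calU(\Sigma)$. A sequence $\Sigma_j$ {\it approaches the singularity} if
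each compact subset of $\calU$ lies in $\calU(\Sigma_j)$ for all large $j$.
We make two assumptions:

\medskip\noindent
{\it 1) Integrability.} $V(\phi)$ and $V'(\phi)$ are integrable over $\calU$.

\noindent
{\it 2) Closing off.} There are cut-off surfaces of arbitrarily small volume.

\medskip\noindent
By 1) and Gauss' theorem the fluxes $Q_j$ through $\Sigma_j$ converge to a
limit $Q$ which does not depend on the sequence. We call it the charge of the
singularity.

First let us fix the coefficient of the boundary term. Let $\calM'$ be the
instanton cut off at $\Sigma$. At a solution the usual variation formula reads
\begin{equation}
  \delta\left(\calS(\mbox{bulk})+\calH\right)
  =-\int_\Sigma\left[\frac12\left(K^{ij}-Hh^{ij}\right)\delta h_{ij}
  +\partial_\nu\phi\,\delta\phi\right]. \label{Dir}
\end{equation}
Suppose that the excised region is represented by a term $\int_\Sigma\calL$,
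where $\calL$ is any function of $\phi$, $\partial_\nu\phi$ and the principal
curvatures, and that the boundary conditions, if any, restrict only these
quantities. The function may depend on the cut-off. The membrane of ref.\
\cite{Gar1} and the bolt of ref.\ \cite{Has} correspond to
$\calL=H+T(\phi)$ with a suitable tension $T$. In a collar
$ds^2=dt^2+h(t)$ of $\Sigma$ we take $\delta h=2\vartheta(t)h$ and
$\delta\phi=0$, where $\vartheta=1$ near $\Sigma$ and $\vartheta=0$ further
inside. This leaves all the arguments of $\calL$ unchanged. The right-hand
side of Eq.(\ref{Dir}) is $2\calH$, while $\delta\calH=3\calH$, so
\begin{equation}
  \delta\left(\calS(\mbox{bulk})+\int_\Sigma\calL\right)
  =3\int_\Sigma\calL-\calH\, . \label{third}
\end{equation}
Therefore stationarity gives every such boundary term the value $\calH/3$,
whatever the singularity is. This is the mechanism behind York's boundary term
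for fixed $H$ and fixed conformal metric \cite{Yor86}.

Accordingly, for a sequence approaching the singularity we put
\begin{equation}
  \calB=\frac13\liminf_{j\to\infty}\int_{\Sigma_j}H_+\, ,\qquad
  H_+=\max(H,0)\, . \label{defB}
\end{equation}
For mean-convex surfaces ($H\ge0$), such as the shrinking spheres of the
earlier calculations, this is the contribution of the singularity to the
action. We now prove that under 1) and 2) we have $\calB\ge|Q|/\sqrt6$ for
every sequence, mean-convex or not.

\medskip
Secondly we supply an infinity and construct the flow. We discard the rest of
the instanton and attach to $\partial\calU$ a cylinder
$[-1,\infty)\times\partial\calU$ with coordinate $r$. We extend the fields
smoothly in such a way that
\begin{equation}
  ds^2=dr^2+e^{2r}h_0\, ,\qquad\phi=0\qquad(r\ge0),
\end{equation}
where $h_0$ is a fixed metric on $\partial\calU$. The field equations fail on
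the cylinder, but on the whole extended space we have
\begin{equation}
  \Ric\ge d\phi\otimes d\phi-fg\, ,\qquad|\Delta\phi|\le f\, , \label{f}
\end{equation}
with a function $f\ge0$ which equals $|V|+|V'|$ on $\calU$ and is bounded on
the cylinder. This is all that we shall use of the field equations.

We need the following existence theorem of Huisken and Ilmanen
(\cite{HuI}, Lemmas 3.4 and 3.5). Let a complete connected manifold carry a
smooth function $v$ with compact sublevel sets, such that $\nabla v\ne0$ and
$\dv(\nabla v/|\nabla v|)\ge|\nabla v|$ where $v\ge0$. Let $\Sigma$ be the
smooth boundary of a compact region in $\{v<0\}$, let $L>2$, and let $\Omega$
be the region between $\Sigma$ and $\{v=L\}$. Then for all sufficiently small
$\varepsilon>0$ the problem
\begin{equation}
  \dv\frac{\nabla w}{W}=W,\quad W=\sqrt{|\nabla w|^2+\varepsilon^2},\qquad
  w|_\Sigma=0,\quad w|_{v=L}=L-2 \label{HI}
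\end{equation}
has a solution which is smooth on $\overline\Omega$ and satisfies
$w\ge-\varepsilon$. No sign of $H$ is required on $\Sigma$. For
$\varepsilon=0$, Eq.(\ref{HI}) would say that the level sets of $w$ move with
speed $1/H$.

We apply this with $\Sigma=\Sigma_j$ and with $v=r$ for $r\ge0$, where
$\dv\nabla r=3$. To have a complete manifold we replace the singular side of
$\Sigma_j$ by any compact filling. One exists because every closed
three-manifold bounds, and it plays no further role.

\medskip
Next we derive the analogue of Eq.(\ref{mono}). We introduce
\begin{equation}
  X=\frac{\nabla w}{W}\, ,\qquad \gamma=\frac{\varepsilon^2}{W}\, ,\qquad
  Y=X\dv X-\nabla_XX\, .
\end{equation}
They satisfy $\dv X=W$, $|X|^2=1-\varepsilon^2/W^2$,
$X\cdot\nabla w=W-\gamma$ and $0<\gamma\le\varepsilon$. Commuting derivatives
gives
\begin{equation}
  \dv Y=(\dv X)^2-\nabla_\alpha X^\beta\nabla_\beta X^\alpha-\Ric(X,X)\, .
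  \label{Ray}
\end{equation}
The matrix $\Pi=1-X\otimes X$ has the eigenvalues
$1,1,1,\varepsilon^2/W^2$, and $\nabla X=\Pi\,\nabla^2w/W$ is similar to the
symmetric matrix $Z=\Pi^{1/2}(\nabla^2w)\Pi^{1/2}/W$. Hence $\tr Z=W$, and the
middle term of Eq.(\ref{Ray}) is $\tr Z^2$. Since
$\nabla W=\nabla^2w(X,\cdot)$, we also have
\begin{equation}
  W\,Z(X,X)=\frac{\varepsilon^2}{W^2}\,X\cdot\nabla W=-X\cdot\nabla\gamma\, .
\end{equation}
Expanding $\tr(Z-W\Pi/3)^2\ge0$ we obtain
\begin{equation}
  \tr Z^2\ge\frac13W^2+\frac23X\cdot\nabla\gamma-\frac19\gamma^2 .
  \label{Kato}
\end{equation}
In addition,
\begin{equation}
  Y\cdot\nabla w=W^2|X|^2-\frac W2X\cdot\nabla|X|^2
  =W^2-\varepsilon^2+X\cdot\nabla\gamma\, . \label{Yw}
\end{equation}

Now let $L>4$, and let $\zeta(w)$ be a smooth non-increasing function which is
$1$ for $w\le L-4$ and $0$ for $w\ge L-3$. Guided by Eq.(\ref{mono}) we define
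\begin{equation}
  \rho(w)=e^{-4w/3}\zeta(w)\, ,\qquad
  \chi(w)=\frac43\int_w^\infty\rho(s)\,ds\, .
\end{equation}
Both vanish near the outer boundary of $\Omega$, and
\begin{equation}
  \rho(0)=1,\qquad-\rho'\ge\frac43\rho,\qquad0\le\chi\le\rho,\qquad
  \lim_{L\to\infty}\chi(0)=1 . \label{rho}
\end{equation}
With $\eta=\rho'-\frac23\rho$, Eqs.(\ref{Ray}), (\ref{Kato}) and (\ref{Yw})
combine into
\begin{equation}
  \dv(\rho Y)\le\left(\rho'+\frac23\rho\right)W^2-\rho\Ric(X,X)
  +\eta\,X\cdot\nabla\gamma-\varepsilon^2\rho'+\frac19\rho\gamma^2 .
  \label{point}
\end{equation}

In what follows $O(\varepsilon)$ refers to $\varepsilon\to0$ with the surfaces
and $L$ fixed. The last two terms of Eq.(\ref{point}) are uniformly of order
$\varepsilon^2$. For the preceding one we use $\gamma W=\varepsilon^2$ to
write
\begin{equation}
  \eta\,X\cdot\nabla\gamma=\dv(\eta\gamma X)-\varepsilon^2\eta
  -(\varepsilon^2-\gamma^2)\eta' ,
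\end{equation}
and its integral is $O(\varepsilon)$ because $|\gamma X|\le\varepsilon$.
On $\Sigma_j$ we have $X=x\nu$ with $|x|<1$, so that
$Y\cdot\nu=x^2H\le H_+$. We integrate Eq.(\ref{point}) over $\Omega$,
remembering that $\nu$ points into $\Omega$, and use Eqs.(\ref{f}) and
(\ref{rho}):
\begin{equation}
  \int_{\Sigma_j}H_+\ge\int_\Omega\rho\left[(X\cdot\nabla\phi)^2
  +\frac23W^2\right]-\int_\Omega\rho f+O(\varepsilon)\, .
\end{equation}
The square bracket is at least
$2\sqrt{2/3}\,W|X\cdot\nabla\phi|=\frac43\kappa|\nabla w\cdot\nabla\phi|$.
So the first integral is at least
$\kappa|\int_\Omega\nabla\chi\cdot\nabla\phi|$, and
\begin{equation}
  \int_\Omega\nabla\chi\cdot\nabla\phi=-\chi(0)Q_j-\int_\Omega\chi\Delta\phi\, .
\end{equation}
Hence we arrive at
\begin{equation}
  \int_{\Sigma_j}H_+\ge\kappa\chi(0)|Q_j|-(1+\kappa)\int_\Omega\rho f
  +O(\varepsilon)\, . \label{key}
\end{equation}

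\medskip
It remains to show that the last integral is negligible. The reason is that,
when space closes off, the weight $\rho$ concentrates at the singularity. Let
$\Sigma'$ and $\Sigma_*$ be two fixed cut-off surfaces, and take $j$ so large
that $\calU(\Sigma_j)$ contains a neighbourhood of $\calU(\Sigma')$ and of
$\calU(\Sigma_*)$. We have $\dv(e^{-w}X)=e^{-w}\gamma\ge0$. Integrating this
between $\Sigma_j$ and $\Sigma'$ and using $w\ge-\varepsilon$, we find
\begin{equation}
  \int_{\Sigma_j}X\cdot\nu\le e^{\varepsilon}|\Sigma'|\, .
\end{equation}
On the other hand $\dv(\rho X)=(\rho+\rho')W-\rho'\gamma$, and
Eq.(\ref{rho}) gives $-(\rho+\rho')\ge|\rho'|/4$. Therefore
\begin{equation}
  \int_\Omega|\nabla\rho|\le\int_\Omega|\rho'|W
  \le4\int_{\Sigma_j}X\cdot\nu+O(\varepsilon)
  \le4|\Sigma'|+O(\varepsilon)\, . \label{TV}
\end{equation}

Let $N_*$ be the union of $\calU(\Sigma_*)$ and the cylinder. Every smooth
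function $u\ge0$ on $N_*$ which vanishes for large $r$ satisfies
\begin{equation}
  \int_{N_*}uf\le c_*\int_{N_*}|\nabla u|\, , \label{Poin}
\end{equation}
with $c_*$ independent of $u$. Indeed, integrating $\partial_r(e^{3r}u)$ gives
$3\int_{r\ge0}u\le\int_{r\ge0}|\nabla u|$. This controls in particular the
mean of $u$ over $0\le r\le1$. The $L^1$ Poincar\'e inequality on the compact
connected region between $\Sigma_*$ and $r=1$ then controls the rest of
$\int_{N_*}u$, and $f$ is bounded on $N_*$.

We apply Eq.(\ref{Poin}) to $u=\rho(w)$, extended by zero beyond $r=L$. On the
remaining part of $\Omega$ we use $\rho\le e^{4\varepsilon/3}$. With
Eq.(\ref{TV}) this gives
\begin{equation}
  \int_\Omega\rho f\le4c_*|\Sigma'|
  +\int_{\calU\setminus\calU(\Sigma_*)}f+O(\varepsilon)\, .
\end{equation}
We insert this into Eq.(\ref{key}) and let $\varepsilon\to0$, then
$L\to\infty$, then $j\to\infty$:
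\begin{equation}
  3\calB\ge\kappa|Q|-(1+\kappa)\left(4c_*|\Sigma'|
  +\int_{\calU\setminus\calU(\Sigma_*)}f\right).
\end{equation}
The constant $c_*$ does not depend on $\Sigma'$, so assumption 2) removes the
first error term. By assumption 1) the second tends to zero as $\Sigma_*$
approaches the singularity. Thus {\it for every singularity which satisfies 1)
and 2), and every sequence of cut-off surfaces approaching it,}
\begin{equation}
  \calB\ge\frac{\kappa}{3}|Q|=\frac{|Q|}{\sqrt6}\, . \label{bound}
\end{equation}
With $G$ restored this is Eq.(\ref{main}).

\section{The case of Kasner singularities}

In this section we find when the bound is attained, within the class of
inhomogeneous Kasner singularities. These are the Euclidean counterparts of
the quiescent singularities of Andersson and Rendall \cite{AnR}, and we
describe them by Ringstr\"om's expansion normalised variables \cite{Rin}. On a
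surface with $H>0$ we put
\begin{equation}
  P=\frac KH\, ,\quad A=\frac{\partial_\nu\phi}{H}\, ,\quad
  \hat h=h(H^P\cdot\,,H^P\cdot\,)\, ,\quad\psi=\phi+A\log H\, ,
\end{equation}
where $H^P=\exp(P\log H)$. We also write
\begin{equation}
  P^\circ=P-\frac13\, ,\qquad E=1-\tr P^2-A^2,\qquad
  \mu=H\sqrt h\,d^3x=\sqrt{\hat h}\,d^3x\, ,
\end{equation}
the last equality being a consequence of $\tr P=1$.

We speak of a Kasner singularity if $ds^2=dt^2+h(t)$, $0<t\le t_0$, with
closed connected slices, and if uniformly as $t\to0$ we have $H\to\infty$,
$E\to0$ and convergence of $(\hat h,P,A,\psi)$ to smooth limits, with $\hat h$
positive definite. The limiting eigenvalues of $P$ are the Kasner exponents,
and they may depend on position. We say that the singularity is {\it of
HT type} if $P^\circ\to0$. The topology and the metric $\hat h$ are not
restricted.

Since $\partial_t\sqrt h=\sqrt{\hat h}$, the volume element vanishes linearly
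in $t$ and $tH\to1$. So assumption 2) holds. In the limit $E=0$ gives
\begin{equation}
  \kappa^2A^2=1-\frac32\tr P^{\circ2} , \label{Kas}
\end{equation}
and hence $|\phi|\le(\kappa^{-1}+o(1))|\log t|$. So assumption 1) holds
whenever $|V|+|V'|=O(e^{\lambda|\phi|})$ with $\lambda<2\kappa$, which is the
same threshold of steepness as in ref.\ \cite{Has}.

With the slices of constant $t$ as cut-off surfaces, we have
$3\calB=\int\mu$ and $Q=\int\mu A$ in terms of the limits. Eq.(\ref{Kas}) and
the inequality $1-\sqrt{1-y}\ge y/2$ give
\begin{equation}
  \calB-\frac{|Q|}{\sqrt6}\ge\frac13\int\mu\,(1-\kappa|A|)
  \ge\frac14\int\mu\,\tr P^{\circ2} . \label{gap}
\end{equation}
Conversely, if $P^\circ=0$ then $A=\pm1/\kappa$ is constant and
$\calB=|Q|/\sqrt6$. Therefore {\it the slices of a Kasner singularity attain
the bound if and only if it is of HT type.} In that case Eq.(\ref{bound})
shows that no other mean-convex cut-off gives less. So the value
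$|Q|/\sqrt6$ has an intrinsic meaning, as the minimum over all such cut-offs.

Both possibilities occur without $O(4)$ symmetry. The Kaluza--Klein reduction
of the Einstein metric on $S^3\times S^2$,
\begin{equation}
  ds^2=\cos\theta\left(d\theta^2+\sin^2\theta\,d\varphi^2
  +\frac12d\Omega_2^2\right),\qquad\phi=-\kappa\log\cos\theta\, ,
\end{equation}
solves Eq.(\ref{eom}) for $V=3e^{2\kappa\phi/3}$. At $\theta=\pi/2$ it has a
singularity of HT type with slices $S^1\times S^2$. For constant
$V=\omega^2/3$ there are the Kasner--de Sitter solutions with toroidal slices,
\begin{equation}
  ds^2=dt^2+(\sin\omega t)^{2/3}\sum_i
  \left(\tan\frac{\omega t}{2}\right)^{2p_i-2/3}dx_i^2\, ,\qquad
  \phi=a\log\tan\frac{\omega t}{2}\, ,
\end{equation}
where $\sum p_i=\sum p_i^2+a^2=1$. For these the inequality is strict unless
all $p_i=1/3$.

Next we show that the same singularities are selected by the variational
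principle. Let $\calS_\alpha=\calS(\mbox{bulk})+\alpha\calH$, cut off at a
fixed value of the coordinate $t$. With $\Lambda=P\log H$ we have
$h=\hat h(e^{-\Lambda}\cdot\,,e^{-\Lambda}\cdot\,)$. The matrix $P$ is
self-adjoint and commutes with $\Lambda$, so that
$\tr(Pe^\Lambda\delta e^{-\Lambda})=-\tr(P\delta\Lambda)$. It follows that
\begin{eqnarray}
  \frac12\tr(Ph^{-1}\delta h)&=&\frac12\tr(P\hat h^{-1}\delta\hat h)
   -\tr(P\delta P)\log H-\tr P^2\,\delta\log H\, ,\\
  \frac12\tr(h^{-1}\delta h)&=&\frac{\delta\mu}{\mu}-\delta\log H\, ,\\
  A\,\delta\phi&=&A\,\delta\psi-A\,\delta A\log H-A^2\,\delta\log H\, .
\end{eqnarray}
In Eq.(\ref{Dir}) the terms containing $\log H$ add up to
$-\int\mu\,(E\,\delta\log H+\frac12\delta E\log H)$. We consider variations
which preserve the Kasner behaviour, in the sense that $\delta\hat h$ and
$\delta\psi$ converge, $\delta\log H$ is bounded and $\delta E\log H\to0$, all
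uniformly. Then these terms disappear and
\begin{equation}
  \lim_{t\to0}\delta\calS_\alpha=\left(\alpha-\frac13\right)\int\delta\mu
  -\int\mu\left[\frac12\tr(P^\circ\hat h^{-1}\delta\hat h)
  +A\,\delta\psi\right]. \label{first}
\end{equation}
With $O(4)$ symmetry this reduces to the formula of ref.\ \cite{BCCS}.

Let us take $\alpha=1/3$, fix the limit of $\psi$ and leave $\hat h$ free.
(For a bolt, fixing $\psi$ amounts to fixing the period of the fifth
coordinate.) If $P^\circ=0$, Eq.(\ref{first}) vanishes for all such
variations. For the converse we take, near the singularity, $\delta g=2g$ and
$\delta\phi=\lim_{t\to0}A$. This variation has $\delta E=0$,
$\delta\log H=-1$, $\hat h^{-1}\delta\hat h=2(1-P)$ and $\delta\psi\to0$, and
Eq.(\ref{first}) becomes $\int\mu\tr P^{\circ2}$. Thus the action is
stationary exactly at those Kasner singularities which attain the bound.

\section{The Total Action}

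By the trace of Eq.(\ref{eom}) the bulk Lagrangian of a solution equals $-V$.
Consider an instanton with finitely many singularities of charges $Q_a$, each
satisfying 1) and 2) and cut off by mean-convex surfaces. Eq.(\ref{bound})
gives
\begin{equation}
  \calS\ge-\int V+\frac{1}{\sqrt{48\pi G}}\sum_a|Q_a|
  \;\left(+\,\calS(\mbox{boundary at infinity})\right). \label{total}
\end{equation}
For Kasner singularities, cut off as in the previous section, equality holds
if and only if all of them are of HT type. Hashimoto's result is the $O(4)$
symmetric case of this equality.

In the case of compact instantons $\sum_aQ_a=-\int V'$, and we obtain a bound
which makes no reference to the singularities at all:
\begin{equation}
  \calS\ge-\int V(\phi)+\frac{1}{\sqrt{48\pi G}}\left|\int V'(\phi)\right| .
\end{equation}
It is an equality for all regular instantons, and for all instantons whose
singularities are of HT type with charges of one sign.

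The formula $\calS=-\frac{\pi}{2G}\int b\,d\sigma$ of ref.\ \cite{Has} also
has a version without symmetry. We slice the compact manifold $\calM'$ by the
level sets of any Morse function which is constant on $\partial\calM'$ and has
positive inward derivative there. Let $\nu$ be the unit normal of the slices,
$\calR^{(3)}$ their scalar curvature and $D\phi$ the tangential gradient.
Eq.(\ref{Ray}) with $X=\nu$, the Gauss equation and Eq.(\ref{eom}) give
\begin{equation}
  \dv(H\nu-\nabla_\nu\nu)=\calR^{(3)}-\calR+\Ric(\nu,\nu)
  =\calR^{(3)}-|D\phi|^2-3V .
\end{equation}
At distance $d$ from a critical point the vector field is $O(d^{-1})$ and its
divergence is $O(d^{-2})$, so these points do not affect Gauss' theorem. The
integral of the left-hand side is $-\calH$. Hence, restoring $G$, the bulk
action plus one third of the Gibbons--Hawking term is
\begin{equation}
  \calS=-\frac{1}{24\pi G}\int_{\calM'}
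  \left(\calR^{(3)}-8\pi G\,|D\phi|^2\right),
\end{equation}
for every cut-off and every potential. For $\calR^{(3)}=6/b^2$ and $D\phi=0$
this is the formula just quoted.

In the case of asymptotically flat instantons with $V=0$ we can dispense with
assumptions 1) and 2), and with the limit as well. Let $\Sigma$ be any smooth
closed surface which encloses all the singularities, so that its exterior is
connected, regular, and compact apart from one asymptotically Euclidean end.
No cylinder has to be attached, because $v=\log(|x|/R)$ satisfies the
hypothesis of the existence theorem for large $R$. Then Eq.(\ref{key}) holds
with $f=0$, and letting $\varepsilon\to0$ and $L\to\infty$ we get
\begin{equation}
  \int_\Sigma H_+\ge\kappa|Q|\, ,
\end{equation}
where $Q$ is the charge measured at infinity. We take the fall-off to be fast
enough for the boundary term at infinity to vanish, as it does for Vilenkin's
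solution. Then for every mean-convex cut-off, and whatever it hides,
\begin{equation}
  \calS\ge\frac{|Q|}{\sqrt{48\pi G}}
  =\calS(\mbox{Vilenkin's instanton of charge }Q)\, .
\end{equation}

\section{Discussions}

We have shown that the contribution of the HT-singularity, previously
calculated under $O(4)$ symmetry, is the minimum over all singularities of the
same charge which satisfy 1) and 2), and over all mean-convex cut-offs. The
proof used only Eq.(\ref{f}). It therefore allows further matter whose stress
tensor and source for $\phi$ are integrable. It also allows several
canonically normalised scalars, with $|Q|$ the length of the charge vector, as
one sees by taking the component of the field along that vector.

We add two comments.

The first concerns the whole Gibbons--Hawking term obtained by Turok
\cite{Tur}, which led Hashimoto \cite{Has} to doubt that Turok's constraint
produces HT-singularities. For a singularity of HT type with $A=-1/\kappa$,
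Eq.(\ref{first}) with $\alpha=1$ reads
\begin{equation}
  \lim_{t\to0}\delta\calS_1=\frac23\int e^{-\kappa\psi}\,
  \delta\left(e^{\kappa\psi}\mu\right).
\end{equation}
So the same solutions make $\calS_1$ stationary if the density
$e^{\kappa\psi}\mu$ is held fixed. In the $O(4)$ symmetric case this is the
volume element of the conformal zero, whose size Kirklin, Turok and Wiseman
\cite{KTW} use as a collective coordinate. Such a constraint forbids the
rescaling which led to Eq.(\ref{third}). Hence the difference between $1$ and
$1/3$ can arise from what is held fixed, and need not indicate different
instantons. Since Eq.(\ref{bound}) is an estimate of the Gibbons--Hawking term
itself, the HT-singularity is the cheapest one for any positive coefficient.

The second concerns the limits of the result. Some restriction on the sign of
$H$ is unavoidable. Drilling into the excised region a thin tube around a
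two-surface of area $a$ lowers $\calH$ by about $2\pi a$, and $a$ can be
arbitrarily large. We have classified the cases of equality only among Kasner
singularities. For $V\ne0$ the bulk term of Eq.(\ref{total}) still depends on
the solution, so we do not claim that the $O(4)$ symmetric instanton has the
least total action. Finally, the bound does not answer Vilenkin's objection,
because $Q$ may be small. It does show that in the massless theory any
mechanism which keeps $|Q|$ away from zero suppresses all singular instantons
at once, whatever their shape.

\end{document}
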